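# Sharp Energy-Gap Bounds and the Optimal Number of Fixed Spins in Quantum Annealing with Energy Rescaling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fixing spins lets a large Ising problem fit on a quantum annealer, but it can enlarge the local fields and force a reduction of the energy scale. The resulting trade-off has been observed numerically for a fully connected ferromagnet. This study solves that model and proves gap bounds for arbitrary Ising problems. If the transverse field $\Gamma$ exceeds the spectral width $w$ of the couplings, the gap is at least $2\sqrt{\Gamma(\Gamma-w)}$. This bound is optimal and holds for any size, any signs of the couplings, and any errors in the fixed spins. A second, two-sided bound controls the whole anneal once the local fields dominate. For the large fully connected ferromagnet with field range $\mathcal M$, the trade-off exists precisely when $\mathcal M<\sqrt2$. The best minimum gap is then $(2/\sqrt3)(2\mathcal M)^{1/3}$, and the optimal number of fixed spins is obtained in closed form.

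## 1. Introduction

Quantum annealing searches for the ground state of an Ising model by slowly removing a transverse field [1]. Its running time is governed by the minimum energy gap. Real devices have a limited number of qubits and accept fields and couplings only within bounded ranges.

A common remedy for the first restriction is to fix some spins classically and anneal the rest [2,3]. Exact diagonalization of small random instances indicates that this widens the gap [4]. However, couplings to fixed spins become local fields. When these exceed the hardware range, the whole problem must be scaled down. Rescaling has also been identified as the main gap cost of one-hot penalties [5].

Hattori, Irie, Kadowaki, and Tanaka [6] studied this competition for the homogeneous fully connected ferromagnet, using an annealer, exact diagonalization, and a bosonic approximation. They found a trade-off between fixing spins and rescaling, and reported that fixing is more effective when the field range is wide. Their optimal parameters were located numerically. Random and constrained problems were left for future work.

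Rigorous results have since appeared in two directions. The first concerns ferromagnets. Rayudu and Takahashi [7] and Bravyi, Gosset, Liu, and Wong [8] derived gaps from the Lee–Yang theorem, the stronger bound being twice the smallest longitudinal field [8]. This bound excludes frustration and fields of mixed sign, which fixing errors can produce. It also vanishes at the start of the anneal.

The second direction allows arbitrary couplings whose spectral width is smaller than the transverse field. Under this condition, Manai and Warzel [9] bounded susceptibilities and excluded replica order in the Sherrington–Kirkpatrick (SK) model. Vuong [10] gave efficient classical algorithms for the partition function and observables. The main theorems of these works do not address the gap of the Hamiltonian. Perturbative gap theorems [11] assume sufficiently weak short-range interactions and do not cover SK couplings.

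In this study, we prove the optimal gap bound under the spectral condition (Theorem 1). We then bound the gap from both sides in terms of the local fields (Theorem 2). Finally, we determine the trade-off of Ref. [6] exactly (Theorem 3). To our knowledge, all three results are new. The work is entirely analytical.

Section 2 defines the model. Section 3 presents the theorems and their consequences, and Section 4 concludes. The proofs of the general bounds and the large-size estimate are given in the appendices.

## 2. Setup

Consider $N$ spins with local fields $h_i$ and couplings $J_{ij}$. Fix spins $n+1,\dots,N$ to values $s_k=\pm1$, and write $x=n/N$. The remaining spins keep their mutual couplings and feel the fields

$$
h_i'=h_i+\sum_{k>n}J_{ik}s_k .
$$

The reduced problem is divided by a rescaling parameter $r$ so that it fits the hardware. In particular, $|h_i'|/r\le\mathcal M$. With a linear schedule, the annealing Hamiltonian is

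$$
\mathcal H=-\Gamma\sum_{i=1}^n\sigma_i^x-\sum_{i=1}^n f_i\sigma_i^z-\sum_{i<j}K_{ij}\sigma_i^z\sigma_j^z, \tag{1}
$$

$$
\Gamma=1-s,\qquad f_i=sh_i'/r,\qquad K_{ij}=sJ_{ij}/r,\qquad 0\le s\le1 .
$$

Let $\Delta$ be the difference between its two lowest eigenvalues, and let $\Delta_{\min}=\min_s\Delta$. Theorems 1 and 2 concern Eq. (1) with arbitrary real $f_i$ and $K_{ij}$ and with $\Gamma>0$, so they apply to any schedule. The endpoint $s=1$ follows by continuity.

The effect of $r$ alone is explicit. With $s'=s/[s+r(1-s)]$,

$$
\mathcal H_r(s)=\frac{\mathcal H_1(s')}{1-s'+rs'} .
$$

Hence $\Delta_{\min}$ is nonincreasing in $r$, and the smallest admissible $r$ is best.

The *spectral width* of the symmetric matrix $K$ is $w=\lambda_{\max}(K)-\lambda_{\min}(K)$. Any diagonal entries may be assigned to $K$ in this definition, since they only add a constant to the Hamiltonian. We write $W$ for the width of the reduced matrix $(J_{ij})_{i,j\le n}$, so that $w=sW/r$.

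## 3. Results

### 3.1 Gap bound from the spectral width

**Theorem 1.** *If $w<\Gamma$, then for every $n$ and all longitudinal fields,*

$$
\Delta\ge2\sqrt{\Gamma(\Gamma-w)} . \tag{2}
$$

The proof is in Appendix A.

No larger function of $\Gamma$ and $w$ is a valid bound. For $K_{ij}=w/n$ and $f_i=0$, Lemma 1 below shows that Eq. (2) becomes an equality as $n\to\infty$. For $w>\Gamma$, the gap of the same model tends to zero [12].

Along the anneal, Theorem 1 gives

$$
\Delta(s)\ge2\sqrt{(1-s)(1-s-sW/r)}\qquad\text{for }s<s_{\rm c}=\frac r{r+W}. \tag{3}
$$

At a given $r$, this bound does not involve the values of the fixed spins, so it holds for every pattern of errors. By Cauchy interlacing, fixing further spins never increases $W$. Penalty terms and embedding chains are covered by including their couplings in $W$.

**Corollary 1 (SK model).** *Let the $J_{ij}$ be independent centered Gaussians of variance $J^2/N$, and fix $x$ and $\epsilon>0$. With probability tending to one, Eq. (3) holds for all fields and all values of the fixed spins, with the following widths.*

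- *If the free spins are chosen independently of the couplings, $W\le4J\sqrt x+\epsilon$.*
- *For all choices of the free spins simultaneously, $W\le4J\big(\sqrt x+\sqrt{S(x)}\big)+\epsilon$, where $S(x)=-x\ln x-(1-x)\ln(1-x)$.*

*Proof.* Add independent centered Gaussian diagonal entries of variance $2J^2/N$. Each extreme eigenvalue of a given $n\times n$ principal submatrix exceeds $2J\sqrt x+t$ in modulus with probability at most $2e^{-Nt^2/4J^2}$ [13]. For the first claim, take $t=\epsilon/2$. For the second, take $t=2J\sqrt{S(x)}+\epsilon/2$ and sum over the at most $e^{NS(x)}$ subsets. ∎

The second claim covers adaptive selection rules such as sample persistence. At $x=1$, the corollary shows that the quantum SK model has a size-independent gap for $\Gamma>4J$ in any longitudinal field.

For ferromagnets, Theorem 1 extends to the whole anneal.

**Corollary 2.** *If all reduced couplings are nonnegative and $b=\min_ih_i'/r>0$, then on any graph,*

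$$
\Delta_{\min}\ge\frac{4b}{2+W/r+\sqrt{(W/r)^2+4b^2}} . \tag{4}
$$

*Proof.* Theorem 1 of Ref. [8] gives $\Delta\ge2\min_if_i$ for Eq. (1) when all $K_{ij}$ and $f_i$ are nonnegative. Thus $\Delta(s)\ge2sb$. This bound increases with $s$, while Eq. (3) decreases. They meet at the value in Eq. (4). ∎

### 3.2 Gap bounds from the local fields

Theorem 1 ignores the large fields that fixing creates. To use them, define

$$
k_i=\sum_{j\ne i}|K_{ij}|,\qquad \lambda_i=\max(|f_i|-k_i,0),\qquad R_i=\sqrt{\Gamma^2+\lambda_i^2}.
$$

**Theorem 2.** *For couplings and fields of any sign,*

$$
4\min_i\Big(R_i^2-\frac{k_i\Gamma^2}{R_i}\Big)\le\Delta^2\le4\min_i\big[\Gamma^2+(|f_i|+k_i)^2\big]. \tag{5}
$$

The proof is in Appendix B. Both sides are exact for free spins.

Put $b_i=|h_i'|/r$ and $\ell_i=\sum_{j\le n,\,j\ne i}|J_{ij}|/r$. Minimizing the upper bound over $s$ gives, for every problem,

$$
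\Delta_{\min}\le\frac{2\bar b}{\sqrt{1+\bar b^2}},\qquad \bar b=\min_i(b_i+\ell_i). \tag{6}
$$

Suppose now that $b_i>3\ell_i/2$ for all $i$. Since $R_i\ge\Gamma$, the expression in parentheses on the left of Eq. (5) is at least $(1-s)^2+s^2(b_i-\ell_i)^2-\ell_is(1-s)$. Minimizing this quadratic gives

$$
\Delta_{\min}^2\ge\min_i\frac{4(b_i-\ell_i)^2-\ell_i^2}{1+\ell_i+(b_i-\ell_i)^2}. \tag{7}
$$

These bounds identify the cost of rescaling when many spins are fixed. If the fields set the scale, then $r=\max_i|h_i'|/\mathcal M$. As the residual couplings $\ell_i$ tend to zero, Eqs. (6) and (7) both give

$$
\Delta_{\min}\to\frac{2b}{\sqrt{1+b^2}},\qquad b=\mathcal M\,\frac{\min_i|h_i'|}{\max_i|h_i'|},
$$

independently of $n$. In this regime, the gap depends on the ratio of the weakest field to the strongest, and not on their overall size.

### 3.3 Exact trade-off for the fully connected ferromagnet

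We now take the model of Ref. [6], with $h_i=h>0$ and $J_{ij}=J/N>0$. A fraction $p_{\rm err}\le1/2$ of the fixed spins points the wrong way. With $q=1-2p_{\rm err}$,

$$
h'=h+qJ(1-x).
$$

For large $N$, the couplings lie within the hardware range, and the best rescaling is $r=h'/\mathcal M$. Then $f_i=s\mathcal M$ and $K_{ij}=s\kappa/n$, where

$$
\kappa(x)=\frac{\mathcal MJx}{h+qJ(1-x)} \tag{8}
$$

increases from $0$ to $\mathcal MJ/h$. After rescaling, therefore, fixing spins acts only by weakening the effective coupling $\kappa$.

**Lemma 1.** *Let $f_i=f\ge0$ and $K_{ij}=K/n\ge0$. Let $R$ and $\theta\in[0,\pi/2]$ satisfy*

$$
R\sin\theta=\Gamma,\qquad R\cos\theta=f+K\cos\theta .
$$

*If $R-K\ge\eta>0$ and $R\le1/\eta$, then*

$$
\Delta=2\sqrt{R(R-K\sin^2\theta)}+O(n^{-1/5}),
$$

*with a constant depending only on $\eta$.*

The limiting value is the known spin-wave gap; see Ref. [14] for a rigorous treatment of mean-field models. Appendix C proves the uniform error bound, which is needed to minimize over $s$.

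Along the anneal, $R-K\ge\max(s\mathcal M,\,1-s-s\kappa)\ge\mathcal M/(1+\mathcal M+\kappa)$, so the lemma applies uniformly in $s$ and $x$. Put $t=\cot\theta$ and $\rho=\mathcal M+\kappa\cos\theta$. The two equations of the lemma give $s=t/(t+\rho)$, which increases from $0$ to $1$ as $t$ runs over $[0,\infty]$. Substitution yields

$$
\Delta_{\min}=G(\kappa)+O(n^{-1/5}),\qquad G(\kappa)^2=4\min_tF,\qquad F=\frac{\rho(\mathcal M+\rho t^2)}{(t+\rho)^2}. \tag{9}
$$

**Theorem 3.** *The limiting minimum gap $G$ behaves as follows.*

*(i) Let $\mathcal M<\sqrt2$, and put $\mu=(\mathcal M/4)^{1/3}$. Then $G$ has a unique maximum at*

$$
\kappa_*=2(1-2\mu^2)\sqrt{1+\mu^2},\qquad G(\kappa_*)=\frac2{\sqrt3}(2\mathcal M)^{1/3}. \tag{10}
$$

*It is nondecreasing below $\kappa_*$ and nonincreasing above it. The optimal fraction of free spins is*

$$
x_*=\min\left\{1,\ \frac{\kappa_*(h+qJ)}{J(\mathcal M+q\kappa_*)}\right\}. \tag{11}
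$$

*The value in Eq. (10) is reached whenever $\kappa_*\le\mathcal MJ/h$, and the minimum gap then occurs at $s=1/3$.*

*(ii) Let $\mathcal M\ge\sqrt2$. Then $G$ is nonincreasing in $\kappa$, so fixing more spins never reduces it. Its supremum $2\mathcal M/\sqrt{1+\mathcal M^2}$ is approached as $x\to0$.*

*Proof.* For fixed $t$ and $c>0$, the condition $F\ge c$ reads $\mathcal M/\rho+t^2\ge c(1+t/\rho)^2$. This defines an interval of $1/\rho$, and hence of $\kappa$. Intersecting over $t$ shows that every superlevel set of $G$ is an interval. It therefore suffices to locate the unique maximum.

(i) At $t=\mu$, using $\mathcal M=4\mu^3$, we have

$$
\frac{4\mu^2}3-F=\frac{\mu^2(\rho-2\mu)^2}{3(\mu+\rho)^2}.
$$

Thus $G\le4\mu/\sqrt3$, which is the value in Eq. (10). Equality requires $\rho=2\mu$ at $t=\mu$, that is, $\kappa=\kappa_*$.

It remains to show that $F\ge4\mu^2/3$ for all $t$ when $\kappa=\kappa_*$. Write $t=\mu u$ and $\rho=2\mu v$. Then

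$$
v=2\mu^2+(1-2\mu^2)\,u\sqrt{\frac{1+\mu^2}{1+\mu^2u^2}} .
$$

Since $2\mu^2<1$, the value $v$ lies between $1$ and $u$. The desired inequality is

$$
P(u,v)=3u^2v^2-(u+2v)^2+6v\ge0 .
$$

For $u\le1$, the polynomial $P$ is concave in $v$. Its endpoint values $P(u,1)=2(u-1)^2$ and $P(u,u)=3u(u-1)^2(u+2)$ are nonnegative. For $u\ge1$, write $u=1+\alpha$ and $v=1+\beta$ with $0\le\beta\le\alpha$. Then

$$
P=2\alpha^2+8\alpha\beta-\beta^2+6\alpha\beta(\alpha+\beta)+3\alpha^2\beta^2\ge0 .
$$

Equality holds at $u=v=1$, where $s=1/3$. Solving Eq. (8) for $x$ gives Eq. (11).

(ii) For $\kappa=0$, the spins are free and $G=2\mathcal M/\sqrt{1+\mathcal M^2}$. For $\kappa>0$, evaluate $F$ at $t=1/\mathcal M$:

$$
F-\frac{\mathcal M^2}{1+\mathcal M^2}=\frac{(\rho-\mathcal M)\big[(1+\mathcal M^2-\mathcal M^4)\rho+\mathcal M\big]}{(1+\mathcal M^2)(1+\mathcal M\rho)^2}.
$$

This is negative because $\rho>\mathcal M$ and $1+\mathcal M^2-\mathcal M^4\le-1$. ∎

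Theorem 3 places the boundary between the "narrow" and "wide" field ranges of Ref. [6] at $\mathcal M=\sqrt2$, measured in units of the driver strength. Fixing errors shift $x_*$, but they change neither this boundary nor the value in Eq. (10). For $h=0.1$, $J=1$, $p_{\rm err}=0$, and $\mathcal M=0.8$, the formulas give $x_*\approx0.526$ and $G\approx1.35$. Fixing almost all spins gives only $1.25$.

The thermodynamic-limit comparison in Ref. [6] keeps $n=N$ and varies the field, which corresponds to $\kappa=J/r$. It reports maxima at $r=1.0$ for $\mathcal M=0.8$ and at $r=2.0$ for $\mathcal M=4.0$. Theorem 3 gives $r\approx1.37$ in the first case and no finite maximum in the second. Lemma 1 agrees with the expression $\delta\sqrt{1-\epsilon^2}$ in the appendix of Ref. [6]. The expanded form printed there differs from it, as can be seen at $s=1$ and $J=0$.

## 4. Conclusion

We have solved the trade-off between fixing spins and rescaling for the fully connected ferromagnet. An interior optimum can occur only for $\mathcal M<\sqrt2$, and both its position and its gap have closed forms.

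For arbitrary Ising problems, the gap obeys an optimal size-independent bound until $s_{\rm c}=r/(r+W)$, whatever errors are made in fixing. The bound extends to the whole anneal for ferromagnets with positive fields and for subproblems with dominant fields.

Several limitations remain. The two classes covered over the whole anneal are easy to solve classically. For other problems, the interval beyond $s_{\rm c}$ is not controlled in general, and the optimality of Theorem 1 shows that the width alone cannot control it. The threshold $4J$ is not expected to be the true SK transition point. Finally, Theorem 3 optimizes the gap of the logical model. It does not account for chain breaking or for the loss of solution quality caused by wrongly fixed spins.

## Appendix A: Proof of Theorem 1

We represent $\mathcal H$ as a diffusion operator and estimate its contraction rate. Differential representations of spin Hamiltonians are classical [15], and the gradient estimate follows the idea of Bakry and Émery [16]. Controlling the covariances of all exponential tilts under a spectral condition is familiar from Refs. [9,10,17]. Here that control comes from a maximum principle for the ground state itself.

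The case $w=0$ is trivial. Otherwise, shift the diagonal so that $0\preceq K\preceq wI$, and write the interaction as $\frac12\sum_{i,j}K_{ij}\sigma_i^z\sigma_j^z$ up to a constant.

**Diffusion representation.** For a real vector $\psi$ in the $\sigma^z$ basis, define

$$
u_\psi(y)=\sum_{z\in\{\pm1\}^n}\psi(z)e^{y\cdot z},\qquad y\in\mathbb R^n .
$$

This map is injective. It turns $\sigma_i^z$ into $\partial_i$ and $\sigma_i^x$ into $\cosh2y_i-\sinh(2y_i)\,\partial_i$. Hence $-\mathcal H$ acts as

$$
\frac12\sum_{i,j}K_{ij}\partial_i\partial_j+\sum_i(f_i-\Gamma\sinh2y_i)\partial_i+\Gamma\sum_i\cosh2y_i .
$$

By the Perron–Frobenius theorem, the ground state $\psi_0$ is unique and strictly positive. Put $u_0=u_{\psi_0}$, $m=\nabla\ln u_0$, and $C=\nabla^2\ln u_0$. Then $m$ and $C$ are the mean and covariance of the tilted law proportional to $\psi_0(z)e^{y\cdot z}$. In particular, both are bounded, $C\succeq0$, and $C_{ii}\le1$. Define

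$$
\mathcal L=\frac12\sum_{i,j}K_{ij}\partial_i\partial_j+\sum_i\big(f_i-\Gamma\sinh2y_i+(Km)_i\big)\partial_i,\qquad D={\rm diag}(\cosh2y_i)\succeq I .
$$

For any smooth function $\phi$,

$$
\nabla\mathcal L\phi=\mathcal L\nabla\phi+(CK-2\Gamma D)\nabla\phi . \tag{A1}
$$

Divide the eigenvalue equation for $u_0$ by $u_0$ and differentiate in $y_j$. This gives

$$
\mathcal Lm_j=2\Gamma\,(m_j\cosh2y_j-\sinh2y_j).
$$

Now differentiate in $y_k$ with $k\ne j$, using Eq. (A1). The off-diagonal part $C^\circ=C-{\rm diag}\,C$ then satisfies

$$
\mathcal LC^\circ=2\Gamma(DC^\circ+C^\circ D)-CKC+{\rm diag}(CKC). \tag{A2}
$$

**Maximum principle.** The function $\mathcal L|y|^2$ is bounded above by a constant $B$, because $y_i\sinh2y_i$ dominates the linear terms. If $\phi$ is smooth and bounded, then $\phi-\varepsilon|y|^2$ attains its maximum at some point $y_\varepsilon$. Since $K\succeq0$,

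$$
\mathcal L\phi(y_\varepsilon)\le\varepsilon B,\qquad \phi(y_\varepsilon)\to\sup\phi\quad(\varepsilon\to0). \tag{A3}
$$

**Covariance bound.** Let $\bar c=\sup_y\|C\|$ and $\bar o=\sup_y\lambda_{\max}(C^\circ)$. Then $\bar c\le1+\bar o$.

Maximize $v^{\sf T}C^\circ(y)v-\varepsilon|y|^2$ jointly over $y$ and unit vectors $v$. At the maximizer, $v$ is a top eigenvector of $C^\circ$. Its eigenvalue $o_\varepsilon$ is nonnegative because $C^\circ$ is traceless, and $o_\varepsilon\to\bar o$. The last term of Eq. (A2) is positive semidefinite, so

$$
\varepsilon B\ge v^{\sf T}(\mathcal LC^\circ)v\ge4\Gamma o_\varepsilon\,v^{\sf T}Dv-w\bar c^{\,2}\ge4\Gamma o_\varepsilon-w\bar c^{\,2}.
$$

Letting $\varepsilon\to0$ gives $4\Gamma(\bar c-1)\le w\bar c^{\,2}$. Therefore $\bar c$ lies outside the nonempty interval $(c_-,c_+)$, where

$$
c_\pm=\frac2w\Big(\Gamma\pm\sqrt{\Gamma(\Gamma-w)}\Big),\qquad c_->1 .
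$$

The same conclusion, with the same $c_\pm$, holds when $K$ is replaced by $\zeta K$ for any $\zeta\in[0,1]$. The entries of $\psi_0$ are positive and continuous in $\zeta$. The tilted laws therefore vary continuously, uniformly in $y$, and $\bar c$ is continuous in $\zeta$. At $\zeta=0$, the ground state is a product state and $\bar c\le1$. Consequently, $\bar c\le c_-$ at $\zeta=1$.

**Gap.** Let $\psi_1$ be a real first excited state, and put $g=u_{\psi_1}/u_0$. The two eigenvalue equations give $\mathcal Lg=-\Delta g$, where $\Delta$ is the gap.

The function $g$ is the tilted expectation of $\psi_1/\psi_0$. Its gradient $p=\nabla g$ is thus a covariance and is bounded. By injectivity, $p$ is not identically zero. Equation (A1) gives $\mathcal Lp=(2\Gamma D-CK-\Delta)p$. Using $K\succeq0$ once more,

$$
\tfrac12\mathcal L|p|^2\ge p\cdot\mathcal Lp\ge(2\Gamma-w\bar c-\Delta)|p|^2 .
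$$

Applying Eq. (A3) to $|p|^2$ yields

$$
\Delta\ge2\Gamma-w\bar c\ge2\Gamma-wc_-=2\sqrt{\Gamma(\Gamma-w)} .\qquad∎
$$

## Appendix B: Proof of Theorem 2

**Lower bound.** We apply Dobrushin's coupling method [18] to entire imaginary-time trajectories, with an exponential weight in time. Assume that the left side of Eq. (5) is positive, and choose $a>0$ with $a^2$ smaller than it. Conjugating by suitable $\sigma_i^x$, we may assume $f_i\ge0$.

Define $y_i^*\ge0$ by $\Gamma\sinh2y_i^*=\lambda_i$. Take $y\ge y^*$ componentwise. Start from $n$ independent rate-$\Gamma$ flip processes on $[0,T]$ with uniform initial values, and reweight their law by

$$
\exp\Big[y\cdot z(0)+\int_0^T\Big(f\cdot z+\sum_{i<j}K_{ij}z_iz_j\Big)dt+y^*\cdot z(T)\Big].
$$

Call the normalized law $\mathbb P_y$. With $g$ as in Appendix A, the Feynman–Kac formula gives

$$
\lim_{T\to\infty}\mathbb E_y\big[(\psi_1/\psi_0)(z(t))\big]=e^{-\Delta t}g(y). \tag{B1}
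$$

*One trajectory.* Condition on all trajectories except the $i$th. That spin then feels the field $\varphi(t)=f_i+\sum_{j\ne i}K_{ij}z_j(t)$. Given $z_i(t)$, its past and future have weights proportional to $e^{\alpha(t)z_i(t)}$ and $e^{\beta(t)z_i(t)}$, where

$$
\dot\alpha=\varphi-\Gamma\sinh2\alpha,\quad\alpha(0)=y_i;\qquad-\dot\beta=\varphi-\Gamma\sinh2\beta,\quad\beta(T)=y_i^* .
$$

The conditioned process is a Markov chain with flip rate $\Gamma e^{-2\beta z_i}$. For $t\le t'$, it follows that

$$
{\rm Cov}\big(z_i(t),z_i(t')\big)={\rm sech}^2\big(\alpha(t)+\beta(t)\big)\exp\Big(-2\Gamma\int_t^{t'}\cosh2\beta\Big).
$$

If $\lambda_i>0$, then $\varphi\ge\lambda_i$, and the differential equations keep $\alpha,\beta\ge y_i^*$. Since $\cosh2y_i^*=R_i/\Gamma$, the covariance is at most $\mathcal G_i(t-t')$, where

$$
\mathcal G_i(t)=(\Gamma/R_i)^2e^{-2R_i|t|}.
$$

If $\lambda_i=0$, the same bound is immediate.

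Now compare two sets of data, $(y_i,\varphi)$ and $(y_i',\varphi')$. The initial bias $\alpha(0)+\beta(0)$ and the function $\beta$ increase with the data. Common Poisson clocks and uniform variables therefore couple both chains between the chains for the pointwise minimum and maximum of the data. Differentiate the mean along the linear interpolation between these extremes. The derivatives are covariances, so

$$
\mathbb E|z_i(t)-z_i'(t)|\le\mathcal G_i(t)|y_i-y_i'|+\int_0^T\mathcal G_i(t-t')\,|\varphi(t')-\varphi'(t')|\,dt'. \tag{B2}
$$

*All trajectories.* Our choice of $a$ ensures that $a<2R_i$ and

$$
\vartheta=\max_i\,k_i\int_{-\infty}^\infty\mathcal G_i(t)e^{at}dt=\max_i\frac{4k_i\Gamma^2}{R_i(4R_i^2-a^2)}<1 .
$$

For a coupling of $\mathbb P_y$ and $\mathbb P_{y'}$, let

$$
d=\max_i\sup_{t\le T}e^{at}\,\mathbb E|z_i(t)-z_i'(t)|<\infty .
$$

Choose $i$ uniformly and resample both copies of its trajectory with the coupling above. The marginals are preserved. By Eq. (B2), the new value of $d$ is at most

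$$
\Big(1-\frac1n\Big)d+\frac1n\big(\|y-y'\|_\infty+\vartheta d\big).
$$

The infimum of $d$ over couplings is therefore at most $\|y-y'\|_\infty/(1-\vartheta)$, uniformly in $T$. Equation (B1) now gives

$$
e^{-\Delta t}|g(y)-g(y')|\le{\rm const}\cdot e^{-at}\qquad\text{for all }t\ge0 .
$$

Since $g$ is analytic and nonconstant, we can choose $y,y'\ge y^*$ with $g(y)\ne g(y')$. Hence $\Delta\ge a$, which proves the lower bound.

**Upper bound.** Fix $i$, and let $\uparrow$ and $\downarrow$ denote the two values of $z_i$. Define $e^{2\xi}=\psi_0(\uparrow)/\psi_0(\downarrow)$ as a function of the other spins. Let $\pi_j=\psi_0(z^j)/\psi_0(z)$, where $z^j$ is $z$ with spin $j$ flipped. Divide the eigenvalue equation by $\psi_0$ and subtract its values at $z_i=\pm1$:

$$
2\Gamma\sinh2\xi=2\Big(f_i+\sum_{j\ne i}K_{ij}z_j\Big)+\Gamma\sum_{j\ne i}(\pi_j^\uparrow-\pi_j^\downarrow).
$$

Because $\pi_j^\uparrow/\pi_j^\downarrow=e^{2\xi(z^j)-2\xi(z)}$, the last sum is nonpositive at a maximum of $\xi$ and nonnegative at a minimum. Thus $\Gamma|\sinh2\xi|\le|f_i|+k_i$ everywhere.

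Use $(\sigma_i^z-\langle\sigma_i^z\rangle)\psi_0$ as a trial state. With expectations taken under the normalized law $\psi_0^2$,

$$
\Delta\le\frac{2\Gamma\langle\sigma_i^x\rangle}{{\rm Var}(z_i)}\le\frac{2\Gamma\,\mathbb E\,{\rm sech}\,2\xi}{\mathbb E\,{\rm sech}^22\xi}\le2\Gamma\max\cosh2\xi\le2\sqrt{\Gamma^2+(|f_i|+k_i)^2}.\qquad∎
$$

## Appendix C: Proof of Lemma 1

We use localization in the number of excitations, as in the theory of Bose gases [19].

Let $\mathbf e=(\sin\theta,0,\cos\theta)$ and $\mathbf M=\sum_i\boldsymbol\sigma_i$. The operator $\mathcal N=(n-\mathbf e\cdot\mathbf M)/2$ counts spins opposite to $\mathbf e$. Up to a constant, the Hamiltonian equals

$$
Q=2R\mathcal N-\frac K{2n}(M_z-n\cos\theta)^2 .
$$

Since $\mathbf M^2\le n(n+2)$,

$$
(M_z-n\cos\theta)^2\le(\mathbf M-n\mathbf e)^2\le4n\mathcal N+2n .
$$

It follows that $Q\ge2\eta\mathcal N-K$.

In a sector of total spin $n/2-d$, choose the basis $|j\rangle$ with $\mathcal N=d+j$. Then

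$$
M_z-n\cos\theta=\sin\theta\,(S+S^\dagger)-2\cos\theta\,\mathcal N,\qquad\langle j+1|S^\dagger|j\rangle=\sqrt{(j+1)(n-2d-j)} .
$$

Compare $Q$, sector by sector, with the oscillator

$$
Q_\infty=2R(d+a^\dagger a)-\tfrac12K\sin^2\theta\,(a+a^\dagger)^2 .
$$

This operator also satisfies $Q_\infty\ge2\eta\mathcal N-K$, with $\mathcal N=d+a^\dagger a$. Both operators are pentadiagonal, with entries of order $\mathcal N+1$. On the subspace $\mathcal N\le2L$, where $1\ll L\ll n$, they differ in norm by $O(L^{3/2}n^{-1/2})$.

Choose smooth functions $\chi_1,\chi_2$ of $\mathcal N/L$ with $\chi_1^2+\chi_2^2=1$, such that $\chi_1=1$ for $\mathcal N\le L$ and $\chi_1=0$ for $\mathcal N\ge2L$. The entries of $Q-\chi_1Q\chi_1-\chi_2Q\chi_2$ are

$$
\tfrac12Q_{jj'}\sum_{l=1,2}\big(\chi_l(j)-\chi_l(j')\big)^2=O(1/L).
$$

Moreover, $\chi_2Q\chi_2\ge(2\eta L-K)\chi_2^2$. The same statements hold for $Q_\infty$.

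The two lowest eigenvalues of both operators are bounded, as the trial states $j=0,1$ with $d=0$ show. Apply the min–max principle in both directions. These eigenvalues then agree up to $O(1/L+L^{3/2}n^{-1/2})$, which is $O(n^{-1/5})$ for $L=n^{1/5}$.

The excitation energies of $Q_\infty$ are $2Rd+\omega l$ for $l=0,1,\dots$, where $\omega=2\sqrt{R(R-K\sin^2\theta)}\le2R$. The sector $d=0$ occurs once, so the gap of $Q_\infty$ is $\omega$. ∎
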